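\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\large\bf A Short Proof of Shen's Formula for\\ Projectively Flat Finsler Metrics of Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smooth case of Hilbert's Fourth Problem asks for the Finsler metrics whose geodesics are straight lines. Z. Shen proved that such a metric $F(x,y)$, if it has constant flag curvature and is analytic in $x$, is the sum of an explicit power series built from $F(0,y)$ and $F_{x^k}(0,y)y^k$. His proof rests on Berwald's system of partial differential equations. We give a shorter proof that does not use this system. One commutation rule reduces the Taylor series of $F$ to the values of $F$ along the lines through the origin, and on each of these lines the curvature condition becomes the ordinary differential equation $q'=q^2$.
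\end{abstract}

\section{Introduction}

Hilbert's Fourth Problem asks which geometries on a domain in $\R^n$ have straight segments as their shortest paths. A Finsler metric with straight geodesics is called {\it projective}. G. Hamel \cite{Ha} described these metrics by a linear system of differential equations. Those of constant flag curvature were studied by P. Funk \cite{Fk} in the plane and by L. Berwald \cite{Be} in all dimensions, and R. Bryant \cite{Br} classified those of curvature one on the two-sphere. Z. Shen \cite{Sh1} found a single formula for all the analytic ones, and constructed smooth ones from implicit equations. The local classification by implicit equations is due to B. Li \cite{Li}. For recent global results, see \cite{LZ} and \cite{LLZ}.

The purpose of this paper is to give a simpler proof of Shen's formula.

\begin{thm}\label{main} {\rm (Shen \cite{Sh1})}
Let $F(x,y)$ be a projective Finsler metric with constant flag curvature ${\bf K}=\lambda$ near the origin in $\R^n$, $n\geq 2$, and suppose that $F$ is $x$-analytic at $x=0$. Put
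\[
\psi(y):=F(0,y),\qquad \varphi(y):=\frac{F_{x^k}(0,y)y^k}{2F(0,y)},
\]
and choose $\kappa\in\mathbb{C}$ with $\kappa^2=-\lambda$. Then, for $x$ near $0$ and all $y\neq0$,
\begin{equation}\label{series}
F(x,y)=\sum_{m=0}^{\infty}\frac{1}{m!}\,\frac{d^m}{dt^m}\Big[\Psi_m(y+tx)\Big]_{t=0},
\end{equation}
where
\[
\Psi_m:=\begin{cases}
\dfrac{(\varphi+\kappa\psi)^{m+1}-(\varphi-\kappa\psi)^{m+1}}{2(m+1)\kappa}&\text{if }\lambda\neq0,\\[2ex]
\psi\,\varphi^m&\text{if }\lambda=0.
\end{cases}
\]
\end{thm}

The three cases of \cite[Theorem 1.1]{Sh1} are $\kappa=1,0,i$.

The proof in \cite{Sh1} computes the whole Riemann curvature of $F$ in terms of the projective factor $P$. It then uses the self-adjointness of that curvature to reach Berwald's $2n$ equations
\begin{equation}\label{berwald}
F_{x^k}=(PF)_{y^k},\qquad P_{x^k}=PP_{y^k}-\lambda FF_{y^k},
\end{equation}
and applies them to the powers of $P\pm\kappa F$. The same system is the starting point of \cite{Li} and \cite{LLZ}.

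We use neither (\ref{berwald}) nor the self-adjointness, and we need only one scalar coefficient of the Riemann curvature. Let $D:=y^j\pa/\pa x^j$. The proof consists of two identities,
\begin{equation}\label{two}
(D^mF)_{y^{i_1}\cdots y^{i_m}}=(m+1)!\,F_{x^{i_1}\cdots x^{i_m}},
\qquad
D^mF(0,y)=(m+1)!\,\Psi_m(y).
\end{equation}
The first holds for every projective metric, and follows by commuting $\pa/\pa y^k$ with $D$. The second concerns functions of one variable, and follows from $q'=q^2$. As a result, the hypothesis ${\bf K}=\lambda$ is needed only along the lines through the origin. Sections 3 and 4 contain the complete proof, starting from the definitions. In Section 5, which is not needed for Theorem \ref{main}, we recover (\ref{berwald}) and Shen's companion series for $P$.

\bigskip
\noindent{\bf Note}: The closest earlier work is Shen's recent paper \cite{Sh2}. It shows, by an induction on the Taylor coefficient tensors, that every analytic solution of Hamel's equations has an expansion of the form (\ref{series}), with coefficients that can be read off along the lines through the origin. The first identity in (\ref{two}), taken at $x=0$, is that result. Theorem \ref{main} is quoted in \cite{Sh2} from \cite{Sh1}, and is not reproved there. Lemma \ref{classical} below is classical \cite{Ha,Be}, and the commutation rule is standard. The study of the curvature equation along a line goes back to Funk and Berwald (see \cite{Tr}, and also \cite[Section 6]{Sh1}), and we take the combinations $P\pm\kappa F$ from \cite{Sh1}. Our contribution is the short proof of Lemma \ref{key}, and the observation that this lemma and the equation on a line make Berwald's system unnecessary.

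\section{Preliminaries}

Let ${\cal U}\subset\R^n$ be open, $n\geq2$. A {\it Finsler metric} on ${\cal U}$ is a positive $C^\infty$ function $F(x,y)$ on ${\cal U}\times(\R^n\setminus\{0\})$, positively homogeneous of degree one in $y$, for which
\[
g_y(u,v):=g_{ij}u^iv^j,\qquad g_{ij}:=\tfrac12[F^2]_{y^iy^j},
\]
is positive definite. Homogeneity gives $g_y(y,y)=F^2$. The {\it geodesics} are the solutions of the Euler--Lagrange equations of $\frac12F^2$, namely
\[
\ddot c^{\,i}+2G^i(c,\dot c)=0,\qquad
G^i:=\tfrac14g^{il}\big\{[F^2]_{x^ky^l}y^k-[F^2]_{x^l}\big\}.
\]
They have constant speed, so they also satisfy the Euler--Lagrange equations of $F$:
\begin{equation}\label{EL}
\frac{d}{dt}F(c,\dot c)=0,\qquad \frac{d}{dt}F_{y^k}(c,\dot c)=F_{x^k}(c,\dot c).
\end{equation}

The {\it Riemann curvature} ${\bf R}_y$ is the linear map with matrix
\begin{equation}\label{riem}
R^i_{\ k}=2G^i_{x^k}-y^jG^i_{x^jy^k}+2G^jG^i_{y^jy^k}-G^i_{y^j}G^j_{y^k}.
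\end{equation}
A plane containing $y$ is spanned by $y$ and a vector $u\neq0$ with $g_y(y,u)=0$. Its {\it flag curvature} is
\begin{equation}\label{flag}
{\bf K}=\frac{g_y(u,{\bf R}_y(u))}{F^2\,g_y(u,u)}.
\end{equation}

Finally, $F$ is {\it $x$-analytic at $x=0$} if there is a ball $|x|<\varepsilon$ on which every $F(\cdot,y)$, $y\neq0$, is given by a convergent power series. On this ball,
\begin{equation}\label{taylor}
F(x,y)=\sum_{m=0}^\infty\frac1{m!}\,F_{x^{i_1}\cdots x^{i_m}}(0,y)\,x^{i_1}\cdots x^{i_m}.
\end{equation}

\section{Projective Metrics}

The operator $D=y^j\pa/\pa x^j$ differentiates along straight lines:
\[
(D^mh)(x,y)=\frac{d^m}{dt^m}\Big[h(x+ty,y)\Big]_{t=0}.
\]
We begin with three classical formulas, and include their proofs.

\begin{lem}\label{classical} {\rm (Hamel \cite{Ha}, Berwald \cite{Be})}
If $F$ is projective, then $G^i=Py^i$ for a smooth function $P(x,y)$, the {\rm projective factor}, and for every flag with pole $y$,
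\begin{equation}\label{three}
DF_{y^k}=F_{x^k},\qquad DF=2PF,\qquad DP=P^2-{\bf K}F^2.
\end{equation}
\end{lem}
{\it Proof}: Let $c$ be the geodesic with $c(0)=x$ and $\dot c(0)=y$. Since $c$ stays on a line, $\ddot c(0)$ is a multiple of $y$, that is, $G^i=Py^i$. Thus the derivative of any function $h(c,\dot c)$ at $t=0$ is $Dh-2Py^jh_{y^j}$. Take $h=F_{y^k}$ and $h=F$, which are homogeneous of degrees zero and one. Then (\ref{EL}) gives the first two formulas.

For the third, write $\equiv$ for equality up to terms $\tau_ky^i$. We have $G^i_{x^k}\equiv0$ and $G^i_{y^k}\equiv P\delta^i_k$. Since $Dy^i=0$ and $G^i_{y^k}$ is homogeneous of degree one, (\ref{riem}) gives
\[
R^i_{\ k}\equiv 0-D(G^i_{y^k})+2PG^i_{y^k}-PG^i_{y^k}\equiv(P^2-DP)\,\delta^i_k .
\]
So ${\bf R}_y(u)$ is $(P^2-DP)u$ plus a multiple of $y$, and that multiple does not contribute to (\ref{flag}).
\qed

\bigskip
The next lemma takes the place of Berwald's system. It involves no curvature and no analyticity.

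\begin{lem}\label{key}
If a smooth function $h(x,y)$ satisfies $Dh_{y^k}=h_{x^k}$ for all $k$, then for every $m\geq0$,
\[
(D^mh)_{y^{i_1}\cdots y^{i_m}}=(m+1)!\;h_{x^{i_1}\cdots x^{i_m}}.
\]
\end{lem}
{\it Proof}: We have $\pa_{y^k}D=D\pa_{y^k}+\pa_{x^k}$, and $\pa_{x^k}$ commutes with $D$. For $m\geq1$, moving $\pa_{y^k}$ past $m$ factors $D$ gives
\begin{equation}\label{step}
(D^mh)_{y^k}=D^mh_{y^k}+m\,D^{m-1}h_{x^k}=(m+1)\,(D^{m-1}h)_{x^k}.
\end{equation}
Apply this $m$ times, lowering the exponent by one each time.
\qed

\section{Solving along one line}

We now prove Theorem \ref{main}. Fix $y\neq0$, and for small $t$ put
\[
f(t):=F(ty,y),\qquad p(t):=P(ty,y).
\]
By (\ref{three}), $f(0)=\psi(y)$, $p(0)=\varphi(y)$, and
\[
f'=2pf,\qquad p'=p^2+\kappa^2f^2 .
\]
Hence both functions $q_\pm:=p\pm\kappa f$ satisfy $q'=q^2$, and therefore
\begin{equation}\label{riccati}
q_\pm^{(m)}=m!\;q_\pm^{\,m+1}.
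\end{equation}
If $\lambda\neq0$, substitute (\ref{riccati}) into $f^{(m)}=(q_+^{(m)}-q_-^{(m)})/(2\kappa)$. If $\lambda=0$, then $(fp^m)'=(m+2)fp^{m+1}$, so $f^{(m)}=(m+1)!\,fp^m$. In both cases,
\[
D^mF(0,y)=f^{(m)}(0)=(m+1)!\;\Psi_m(y).
\]
This holds for all $y\neq0$. Lemma \ref{key} with $h=F$ now gives, at $x=0$,
\begin{equation}\label{coeff}
F_{x^{i_1}\cdots x^{i_m}}(0,y)=(\Psi_m)_{y^{i_1}\cdots y^{i_m}}(y).
\end{equation}
By the chain rule, the $m$-th term of (\ref{taylor}) is then the $m$-th term of (\ref{series}). This proves Theorem \ref{main}, on the whole ball where (\ref{taylor}) holds.
\qed

\bigskip
Analyticity entered only in the last step, so (\ref{coeff}) is true for smooth $F$ as well. The curvature entered only through the equation for $p'$. Thus Theorem \ref{main} remains true if ${\bf K}=\lambda$ is assumed only at the pairs $(ty,y)$ with $t$ small.

\begin{ex}{\rm (Funk metric)
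Let $\phi$ be a Minkowski norm. Its Funk metric is the projective metric $\Theta$ defined by $\Theta=\phi(y+\Theta x)$ for $\phi(x)<1$. At $x=ty$, with $t$ small, this equation reads $\Theta=(1+t\Theta)\phi(y)$. Hence
\[
\Theta(ty,y)=\frac{\phi(y)}{1-t\phi(y)},\qquad D^m\Theta(0,y)=m!\,\phi(y)^{m+1}.
\]
By Lemma \ref{key}, the Taylor series of $\Theta$ at $x=0$ is (\ref{series}) with $\Psi_m=\phi^{m+1}/(m+1)$. This is the expansion in \cite[Example 4.1]{Sh1}.}
\end{ex}

\section{The projective factor}

In this section we derive the series for $P$, which is the other half of \cite[Theorem 4.1]{Sh1}. Let $F$ be as in Theorem \ref{main}. By (\ref{three}),
\[
DF=2PF,\qquad D^2F=6P^2F-2\lambda F^3 .
\]
So the cases $m=1$ and $m=2$ of (\ref{step}) read
\[
F_{x^k}=(PF)_{y^k},\qquad (PF)_{x^k}=(P^2F)_{y^k}-\lambda F^2F_{y^k}.
\]
Subtract $P$ times the first equation from the second, and divide by $F$. The result is $P_{x^k}=PP_{y^k}-\lambda FF_{y^k}$. Berwald's system (\ref{berwald}) is therefore a consequence of the first two steps of Lemma \ref{key}.

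Since $DP=P^2-\lambda F^2$, the last equation says that $(DP)_{y^k}=2P_{x^k}$. Equivalently, $DP_{y^k}=P_{x^k}$, a known property of the projective factor in constant curvature (see \cite{BC}). Thus Lemma \ref{key} applies to $h=P$. By (\ref{riccati}) and $2p=q_++q_-$, we have $D^mP(0,y)=(m+1)!\,\Phi_m(y)$, where
\[
\Phi_m:=\frac{(\varphi+\kappa\psi)^{m+1}+(\varphi-\kappa\psi)^{m+1}}{2(m+1)}
\]
for every $\lambda$. For fixed $y$, the quotient $P=DF/(2F)$ is analytic in $x$ near $0$. Summing its Taylor series gives the following.

\begin{thm} {\rm (Shen \cite{Sh1})}
Under the hypotheses of Theorem \ref{main}, for each $y\neq0$ and all $x$ sufficiently close to $0$,
\[
P(x,y)=\sum_{m=0}^{\infty}\frac{1}{m!}\,\frac{d^m}{dt^m}\Big[\Phi_m(y+tx)\Big]_{t=0}.
\]
\end{thm}

\end{document}
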